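\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\la}{\lessapprox}
\newcommand{\negl}{\mathrm{negl.}}

\title[NLS with white noise on $\R^2$ at almost critical regularity]{Global well-posedness at almost critical regularity for the 2d nonlinear Schr\"odinger equation with spatial white noise on the full space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the defocusing Schr\"odinger equation on $\R^2$ with a white noise potential and nonlinearity $|u|^pu$. For every even integer $p$ and every datum in $H^s$, $1-\frac2p<s<1$, we prove that the renormalized mollified solutions converge almost surely, globally in time, to a unique solution that is continuous in $H^s$. The datum needs no weight and no relation to the noise. For all other $p>0$ the same holds for $s$ close to $1$. This improves results of Debussche, Liu, Tzvetkov and Visciglia and of Mouzard and Zachhuber, whose global solutions start from weighted, noise-dependent data of at least finite energy.
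\end{abstract}

\maketitle

\section{Introduction}

\subsection{NLS with a white noise potential}
This paper concerns the equation
\begin{equation}\label{NLS}
i\partial_tu=\Delta u+u\xi-F(u),\qquad u(0)=u_0,\qquad F(u)=|u|^pu,
\end{equation}
on $\R^2$, where $p>0$ and $\xi$ is a real spatial white noise. Without $\xi$, the scaling of the equation preserves $\dot H^{1-2/p}$. We put
\[
\bar p=\max(p,2),\qquad s_c=1-2/\bar p .
\]

On the torus, \eqref{NLS} was solved by Debussche and Weber \cite{DW} for $p\le2$, using the exponential transform of Hairer and Labb\'e \cite{HL}, and by Tzvetkov and Visciglia \cite{TV} for all $p$. On the plane the noise is unbounded at infinity. Debussche and Martin \cite{DM} treated $p<1$, and Debussche, Liu, Tzvetkov and Visciglia \cite{DLTV} treated all $p\geq1$. In both works $u_0=e^{-Y}v_0$, where $Y$ is the random field recalled below and $v_0$ lies in a polynomially weighted $H^2$ space.

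Recently Mouzard and Zachhuber \cite{MZ} proved global well-posedness in a polynomially weighted energy space, which also depends on the noise. For deterministic data with $u_0\in H^s$ and $\langle x\rangle^su_0\in L^2$, they obtained local well-posedness when $p\geq 1$ and $1-\frac1p<s<1$.

Here we remove the weight and the dependence of the data on the noise, and we construct global solutions below the energy space. For polynomial nonlinearities we reach every $s>s_c$. For $p\geq4$ this is the range that Wang \cite{W} recently obtained for the equation without potential.

\subsection{Set-up and the main result}
As in \cite{DLTV}, let $Y=G*\xi$, where $G$ is a compactly supported truncation of the Green function, normalized so that $\Delta Y=\xi+\varphi*\xi$ with $\varphi\in C_c^\infty$. Let $\rho\in C_c^\infty(B(0,1))$ be a probability density and $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$. For $0<\eps\le\frac12$ set
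\[
\xi_\eps=\rho_\eps*\xi,\quad Y_\eps=\rho_\eps*Y,\quad c_\eps=\E|\nabla Y_\eps|^2,\quad \Xi_\eps=|\nabla Y_\eps|^2-c_\eps-\varphi*\xi_\eps .
\]
The index $\eps=0$ denotes the limits as $\eps\to0$. The renormalized mollified equation is
\begin{equation}\label{NLSe}
-i\partial_tu=H_\eps u+F(u),\qquad H_\eps=-\Delta-\xi_\eps+c_\eps .
\end{equation}
Since $\xi_\eps$ is smooth and grows sublinearly, $H_\eps$ is essentially self-adjoint on $C_c^\infty$ by the Faris--Lavine theorem \cite[Theorem X.38]{RS}. We write $S_\eps(t)=e^{itH_\eps}$.

In Section \ref{sec:sto} we construct a random weight $w\geq1$ such that
\begin{equation}\label{wmom}
\sup_x\E\,w(x)^k<\infty\ \text{ for all }k,\qquad w(x)\le C(\omega,\delta)\langle x\rangle^\delta\ \text{ for all }\delta>0 .
\end{equation}
Our phase space $\Sigma^s$, $0<s<1$, has the norm $\|f\|_{\Sigma^s}=\|f\|_{H^s}+\|w^sf\|_{L^2}$. Both theorems below hold on one event $\Omega_0$ of full measure.

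\begin{theorem}\label{thm:lin}
As $\eps\to0$, $S_\eps(t)$ converges strongly to a unitary group $S_0(t)$. If $2<q<\infty$, $1-\frac2q<s<1$ and $T>0$, there is a deterministic constant $C$ such that for all $\eps\in[0,\frac12]$
\[
\|S_\eps(t)f\|_{L^\infty([-T,T];\Sigma^s)}+\|S_\eps(t)f\|_{L^q([-T,T];L^\infty)}\le C\|f\|_{\Sigma^s}.
\]
\end{theorem}

The generator of $S_0$ is the Anderson Hamiltonian on the plane; see \cite{HsL} for its construction and spectrum. For $\eps\in[0,\frac12]$, a \emph{solution} is a function $u\in C_tL^2\cap L^{\bar p}_{t,\rm loc}L^\infty$ such that
\begin{equation}\label{mild}
u(t)=S_\eps(t)u_0+i\int_0^tS_\eps(t-t')F(u(t'))\,dt' .
\end{equation}
The case $\eps=0$ is the meaning we give to \eqref{NLS}.

\begin{theorem}\label{thm:main}
For every $p>0$ there is $s_p\in[s_c,1)$, with
\[
s_p=1-\tfrac2p\qquad\text{if $p$ is an even integer},
\]
such that the following holds for $s_p<s<1$. For all $u_0\in\Sigma^s$ and $\eps\in[0,\frac12]$, equation \eqref{mild} has a unique global solution. It belongs to $C(\R;\Sigma^s)$ and depends continuously on $u_0$. Moreover, let $u_\eps$ be the solution of \eqref{NLSe} with datum $u_{0,\eps}$, and suppose that $u_{0,\eps}\to u_0$ in $\Sigma^s$. Then for every $T>0$
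\[
\|u_\eps-u\|_{C([-T,T];\Sigma^s)}\longrightarrow0\qquad(\eps\to0),
\]
where $u$ is the solution of \eqref{NLS}. For every $p>0$, these statements hold locally in time for all $s_c<s<1$.
\end{theorem}

By \eqref{wmom} and Fubini's theorem, $\E\|w^su_0\|_{L^2}^2\lesssim\|u_0\|_{L^2}^2$ for deterministic $u_0$. This and the growth bound in \eqref{wmom} give the following.

\begin{corollary}
Let $s_p<s<1$ and $u_0\in H^s(\R^2)$. Almost surely, the solutions of \eqref{NLSe} with datum $u_0$ are global and converge in $C([-T,T];H^s)$, for every $T$, to the unique solution of \eqref{NLS}. On $\Omega_0$ this holds simultaneously for all $u_0\in H^s$ such that $\langle x\rangle^\delta u_0\in L^2$ for some $\delta>0$.
\end{corollary}

\begin{remark}
For the data of \cite{DLTV} we have $e^{-Y_\eps}v_0\to e^{-Y}v_0$ in every $\Sigma^s$, and $e^{Y_\eps}u_\eps$ is the function $v_\eps$ of that paper. Thus Theorem \ref{thm:main} extends their solutions to a flow on $\Sigma^s$. We do not reprove the additional regularity of $e^Yu$ that they obtain for such data.
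\end{remark}

\begin{remark}
When $p$ is not an even integer we do not prove that $s_p=s_c$, and our $s_p$ is not explicit. The proof of the full range uses the smoothness of $F$. The endpoint $s=s_c$ is not treated.
\end{remark}

\begin{remark}
The proof has three ingredients, and several of them come from earlier work.

First, the noise maps Bourgain's space $X^{0,1/2}$ to its dual with an arbitrarily small loss. This follows from the non-commutative Khintchine inequality, which Black, Drogin and Hern\'andez \cite{BDH} used for weakly disordered lattice operators.

Second, we use an almost conserved energy, as in the $I$-method \cite{CKSTT}, together with long-time estimates proved by induction on frequency, as in Dodson's work \cite{D}. The pairing of the low-frequency energy density with a high-frequency wave in a virial identity appears, without potential, in Wang \cite{W}, who credits related ideas of Su and Zhao \cite{SZ}. The noise destroys spatial frequency localization, so we localize in \emph{time} frequency instead.

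Third, we argue by a descending induction on scales. It removes the small losses caused by the noise and takes the place of the scaling symmetry.
\end{remark}

\subsection{Notations}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\R^2)$, and $D_t=-i\partial_t$. The Littlewood--Paley projectors in space are $P_{\le M}$ and $P_{>M}$. We fix $T\geq1$, and time norms are taken over $[-T,T]$ unless another interval is indicated. The symbol $L^{0+}$ stands for a factor bounded by $C_\nu L^\nu$ for every $\nu>0$. Constants never depend on $\eps$.

\subsection{Organization of the paper}
Section \ref{sec:sto} contains all the probability. Theorem \ref{thm:lin} is proved in Section \ref{sec:lin}. Section \ref{sec:non} gives the local theory and states the induction on scales, which is carried out in Sections \ref{sec:en} and \ref{sec:ap}. Theorem \ref{thm:main} follows in Section \ref{sec:end}.

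\section{Stochastic bounds}\label{sec:sto}

\subsection{Estimates on the noise}
Let $0<\nu\le\frac18$, $n\in\Z^2$ and $B=B(n,5)$. For some $\kappa_\nu>0$, the random variable
\begin{align*}
m_\nu(n)={}&\sup_{0\le\eps\le1/2}\big(\|Y_\eps\|_{C^{1-\nu}(B)}+\|\Xi_\eps\|_{C^{-\nu}(B)}+\|\varphi*\xi_\eps\|_{L^\infty(B)}\big)\\
&+\sup_{0<\eps\le1/2}\eps^{-\kappa_\nu}\big(\|Y_\eps-Y\|_{C^{1-\nu}(B)}+\|\Xi_\eps-\Xi_0\|_{C^{-\nu}(B)}\big)
\end{align*}
has moments of all orders. For the Gaussian terms and for $\Xi_0$ this follows from \cite{HL} and the usual mollifier estimates. For $\Xi_\eps$ it follows from Kolmogorov's criterion and the bound
\[
\E\|\Xi_\eps-\Xi_{\eps'}\|_{C^{-\nu}(B)}^k\le C_k|\eps-\eps'|^{ck},
\]
proved for all large $k$ in \cite[Section 3.2]{DLTV}.

For dyadic $L\geq2$ and $\tau\in\R$, put $R_\tau=(|\Delta+\tau|+L^\nu)^{-1/2}$.

\begin{lemma}\label{lem:nck}
Let $\Box$ be a square of side $10L$. For every $k$, with probability at least $1-C_{\nu,k}L^{-k}$,
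\[
\|R_\tau\mathbf 1_\Box\xi_\eps R_\tau\|_{L^2\to L^2}\le L^{-\nu/4}\qquad\text{for all }\tfrac1L\le\eps\le\tfrac12,\ |\tau|\le4L^2 .
\]
\end{lemma}

\begin{proof}
Fix $\eps$ and $\tau$, and expand $\xi$ in a real orthonormal basis $(e_j)$. The operator becomes $\mathcal T=\sum g_jT_j$, with independent standard Gaussians $g_j$ and self-adjoint operators $T_j=R_\tau\mathbf 1_\Box(\rho_\eps*e_j)R_\tau$. The non-commutative Khintchine inequality \cite{LP} states that
\[
\E\operatorname{tr}\mathcal T^{2k}\le C_k\operatorname{tr}\Big(\sum T_j^2\Big)^k .
\]
We have $\sum T_j^2=R_\tau\mathbf 1_\Box\,a(D)\,\mathbf 1_\Box R_\tau$, where
\[
a(\zeta)=\frac1{(2\pi)^2}\int\frac{|\hat\rho(\eps\zeta')|^2}{||\zeta-\zeta'|^2-\tau|+L^\nu}\,d\zeta'\lesssim\log L .
\]
Indeed, the numerator is bounded and has integral $O(L^2)$, and the set where $||\zeta-\zeta'|^2-\tau|\le y$ has area at most $2\pi y$. Hence $\|\sum T_j^2\|\lesssim L^{-\nu}\log L$.

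By the same area bound, the convolution kernel of $R_\tau^2$ is bounded in $L^2$. The covariance of $\xi_\eps$ is $O(L^2)$, so $\operatorname{tr}\sum T_j^2\lesssim|\Box|L^2\lesssim L^4$. Therefore
\[
\E\|\mathcal T\|^{2k}\le C_kL^4(L^{-\nu}\log L)^{k-1},
\]
and $\|\mathcal T\|\le L^{-\nu/3}$ outside an event whose probability is smaller than any power of $1/L$.

Take a union bound over $\tau\in\Z$ and over an $L^{-10}$-net of values of $\eps$. This suffices, for two reasons. The symbols of $R_\tau$ and $R_{\tau'}$ are comparable when $|\tau-\tau'|\le1$. Also, the local $C^{-2}$ norms of $\xi$ have all moments, so $\sup_{\eps\geq 1/L}\|\partial_\eps\xi_\eps\|_{L^\infty(\Box)}\le L^4$ outside another such event.
\end{proof}

\subsection{The weight and the truncated operators}
Let $\ell_\nu(n)$ be the largest $L$ for which the bound of Lemma \ref{lem:nck} fails on the square centred at $n$, or $1$ if there is none. It has moments of all orders. Let $\nu$ run over $\frac18,\frac19,\dots$, and choose numbers $a_\nu>0$ so small that the stationary field
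\[
X(n)=2+\sum_\nu a_\nu\big(m_\nu(n)^{4/\nu}+\ell_\nu(n)^8\big)
\]
has moments of all orders. Define
\[
w(x)^4=\sup_{n\in\Z^2}\big(X(n)-|x-n|\big).
\]
Since $w(x)^{4k}\le\sum_nX(n)^k\mathbf 1_{X(n)\geq|x-n|}$, the moment bound in \eqref{wmom} holds. The function $w^4$ is $1$-Lipschitz, and the Borel--Cantelli lemma gives the growth bound on an event $\Omega_0$ of full measure. By construction $w\geq1$ and
\begin{equation}\label{wdom}
m_\nu(n)\le C_\nu w(x)^\nu,\qquad\ell_\nu(n)\le C_\nu w(x)^{1/2}\qquad(|x-n|\le1),
\end{equation}
with deterministic $C_\nu$. From now on $\omega\in\Omega_0$ is fixed.

Let $\chi_j=\chi(\cdot-j)$, $j\in\Z^2$, be smooth and supported in $B(j,1)$, with $\sum\chi_j^2=1$. Let $\vartheta_L$ be the sum of those $\chi_j(\cdot/L)^2$ whose support meets $\{w\le L\}$. Then $\vartheta_L=1$ on $\{w\le L\}$, and $w\lesssim L$ on the support of $\vartheta_L$. With $\eps'=\max(\eps,1/L)$, define
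\[
A=\vartheta_LY_{\eps'},\qquad V=\vartheta_L\Xi_{\eps'},\qquad\D=\nabla+\nabla A,\qquad H_{\eps,L}=\D^*\D-V=-\Delta+\mathcal V .
\]
From \eqref{wdom} we get, uniformly in $\eps$, $L$ and $x$,
\begin{equation}\label{adm}
\|A\|_{C^{1-\nu}(B(x,3))}+\|V\|_{C^{-\nu}(B(x,3))}\le C_\nu w(x)^\nu .
\end{equation}
Since $\eps'\geq1/L$ and $\mathcal V=-\Delta A+|\nabla A|^2-V$, we also get
\begin{equation}\label{bdd}
|\nabla A|+|V|+|\mathcal V+\vartheta_L\xi_{\eps'}|\le L^{0+},\qquad|\mathcal V|\le L\cdot L^{0+}.
\end{equation}
In particular $H_{\eps,L}$ is self-adjoint on $H^2$. We write $S_{\eps,L}(t)=e^{itH_{\eps,L}}$.

\begin{lemma}\label{lem:form}
For $L\geq L_\nu$ and $|\tau|\le4L^2$ we have $\|R_\tau\mathcal VR_\tau\|_{L^2\to L^2}\le\frac12$.
\end{lemma}

\begin{proof}
By \eqref{bdd}, the term $\mathcal V+\vartheta_L\xi_{\eps'}$ contributes $O(L^{-\nu/2})$. By \eqref{wdom}, each $\chi_j(\cdot/L)$ occurring in $\vartheta_L$ is supported in a square on which the bound of Lemma \ref{lem:nck} holds. So it suffices to show
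\[
\sum_j\|R_\tau^{-b}(\chi_j(\cdot/L)f)\|^2\lesssim\|R_\tau^{-b}f\|^2
\]
for $b=1$. This is clear for $b=0$. For $b=2$ it follows from the Leibniz rule and $\|\nabla f\|\lesssim L\|R_\tau^{-2}f\|$. Now interpolate.
\end{proof}

\section{Linear estimates}\label{sec:lin}

In this section, unless stated otherwise, $H=H_{\eps,L}$ and $S=S_{\eps,L}$. All constants are deterministic and independent of $L$.

\subsection{Linear energy estimates}
Let $\X$ be the space with norm $\|\D f\|+\|wf\|$, and let
\[
\mathfrak q(f,g)=\langle\D f,\D g\rangle-\int Vf\bar g .
\]

\begin{lemma}\label{lem:int}
For $0<s<1$ we have $[L^2,\X]_s=\Sigma^s$, with uniformly equivalent norms. For every distribution $Z$,
\begin{equation}\label{bil}
\Big|\int Zf\bar g\Big|\lesssim\sup_x\big(w(x)^{-1/2}\|Z\|_{C^{-1/8}(B(x,3))}\big)\|f\|_{\Sigma^{1/2}}\|g\|_{\Sigma^{1/2}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $w_j=w(j)$, and let $H^s_j$ have the norm $\|(w_j^2-\Delta)^{s/2}g\|$. Then $\|f\|_{\Sigma^s}^2\sim\sum\|\chi_jf\|^2_{H^s_j}$. Inequality \eqref{bil} follows, because the product maps $H^{1/4}\times H^{1/4}$ into $B^{1/8}_{1,1}$ and $w_j^{1/4}\|g\|_{H^{1/4}}\lesssim\|g\|_{H^{1/2}_j}$.

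Let $B_j$ be $A-\rho_{1/w_j}*A$, multiplied by a cutoff to $B(j,2)$ that equals $1$ on $B(j,1)$. By \eqref{adm}, $|\nabla A-\nabla B_j|\lesssim w_j$ on $B(j,1)$, and $B_j(\cdot/w_j)$ is bounded in $C^{1-\nu}$. Taking $\nu<1-s$, we see that $e^{\pm B_j}$ are uniformly bounded multipliers on $H^s_j$. Hence the maps
\[
f\mapsto(e^{B_j}\chi_jf)_j,\qquad(g_j)_j\mapsto\sum\chi_je^{-B_j}g_j
\]
exhibit $L^2$, $\Sigma^s$ and $\X$ as retracts of $\ell^2(H^0_j)$, $\ell^2(H^s_j)$ and $\ell^2(H^1_j)$. The latter spaces form an interpolation scale.
\end{proof}

Two truncated pairs $(A,V)$ and $(A',V')$ are called \emph{$\delta$-close} if
\[
\|A-A'\|_{C^{1/2}(B(x,3))}+\|V-V'\|_{C^{-1/8}(B(x,3))}\le\delta\qquad\text{whenever }w(x)\le1/\delta .
\]

\begin{lemma}\label{lem:en}
Let $0<s<1$, $|t|\le T$ and $\|f\|_{\Sigma^s}\le1$.
\begin{enumerate}
\item[(i)] $\|S(t)f\|_{\Sigma^s}\lesssim1$ and $\|S(t)f-f\|\lesssim|t|^{s/2}$.
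\item[(ii)] If $\phi$ is real and $\|\phi\|_{W^{1,\infty}}\lesssim1$, then $\|[\phi,S(t)]f\|\lesssim\|\nabla\phi\|_\infty^{s/2}$.
\item[(iii)] If $S$ and $S'$ come from $\delta$-close pairs, then $\|S(t)f-S'(t)f\|\lesssim\delta^{s/6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:int},
\[
\mathfrak q(f,f)+\|wf\|^2+C\|f\|^2\sim\|f\|_\X^2 .
\]
The first and last terms on the left are conserved by $S$. The mass current is a multiple of $\operatorname{Im}(\bar f\D f)$ and $|\nabla w|\le1$. So, after truncating $w$, we get $|\frac d{dt}\|wS(t)f\|^2|\lesssim\|S(t)f\|_\X^2$. By Gronwall's lemma $S(t)$ is bounded on $\X$. Since $\frac d{dt}\langle S(t)f,f\rangle=i\mathfrak q(S(t)f,f)$, we also have $\|S(t)f-f\|^2\lesssim|t|\|f\|_\X^2$. Now interpolate with $L^2$.

(ii) We have $|\mathfrak q(f,\phi g)-\mathfrak q(\phi f,g)|\lesssim\|\nabla\phi\|_\infty\|f\|_\X\|g\|_\X$. Integration in time gives
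\[
|\langle(S(-t)\phi S(t)-\phi)f,g\rangle|\lesssim\|\nabla\phi\|_\infty\|f\|_\X\|g\|_\X .
\]
Choose $g=(S(-t)\phi S(t)-\phi)f$, whose $\X$ norm is $\lesssim\|f\|_\X$, and interpolate.

(iii) We may assume $\delta<1$. Let $B=A'-A$ and $\zeta=\zeta_0(\delta w)$, where $\zeta_0=1$ on $[0,\frac12]$ and $\zeta_0=0$ on $[1,\infty)$. Suppose that $\|Hg\|+\|g\|_\X\le1$ and $\|H'g'\|+\|g'\|_{\X'}\le1$, where $\X'$ is the space associated with $A'$. Then
\[
\langle Hg,g'\rangle=\mathfrak q(g,\zeta e^Bg')+O(\delta),\qquad\langle g,H'g'\rangle=\mathfrak q'(\zeta e^{-B}g,g')+O(\delta).
\]
Since $\D e^B=e^B\D'$, the difference of the two forms is
\[
\int\zeta(e^B-e^{-B})\,\D g\cdot\overline{\D'g'}-\int\zeta(Ve^B-V'e^{-B})\,g\,\overline{g'},
\]
plus terms containing $\nabla\zeta=O(\delta)$. By \eqref{adm} and \eqref{bil} this is $O(\delta)$.

Given $0<h<1$, Lemma \ref{lem:int} provides $f_1$ with $\|f-f_1\|\lesssim h^{s/2}$ and $\|f_1\|_\X\lesssim h^{(s-1)/2}$. Let $g=h^{-1}\int_0^hS(t)f_1\,dt$. Then $\|g-f\|\lesssim h^{s/2}$ and $\|Hg\|+\|g\|_\X\lesssim h^{-1}$. Define $g'$ in the same way. The estimate just proved gives $|\frac d{dt}\langle S(t)g,S'(t)g'\rangle|\lesssim\delta h^{-2}$. Hence
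\[
\|S(t)f-S'(t)f\|^2\lesssim h^s+\delta h^{-2},
\]
and we take $h=\delta^{1/3}$.
\end{proof}

\subsection{Linear Strichartz estimates}
Let $\Pi=\mathbf 1_{(-\infty,L^2]}(H)$. By \eqref{bdd}, $H\geq-L^{0+}$, and the norms $\|\langle H\rangle^{s/2}g\|$ and $\|g\|_{H^s}$ are equivalent up to factors $L^{0+}$ for $0\le s\le1$. Moreover
\begin{equation}\label{ell}
\|g\|_{C^{1/2}}\le L^{0+}\|\langle H\rangle g\|,\qquad\|\Pi g\|_\infty\le L^{0+}\|\Pi g\|_{H^1}.
\end{equation}
For the first bound, write
\[
-\Delta g=Hg+Vg+\operatorname{div}(g\nabla A)-\nabla A\cdot\D g .
\]
The right side lies in $W^{-1,4}$, so $g\in W^{1,4}\subset C^{1/2}$. For the second bound, use Bernstein's inequality at frequencies below $L^{10}$, and the first bound above that frequency.

\begin{lemma}\label{lem:str}
Let $\phi=\Pi\phi$.
\begin{enumerate}
\item[(i)] For $2<q<\infty$, we have $\|S(t)\phi\|_{L^qL^\infty}\le L^{0+}\|\langle H\rangle^{\frac12-\frac1q}\phi\|$.
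\item[(ii)] Let $M\geq2$, and let $W\geq0$ be a bounded function on $[-T,T]\times\R^2$. Suppose that $\iint W|e^{-it\Delta}f|^2\le\gamma\|f\|^2$ whenever $\hat f$ is supported in $\{|\zeta|\geq M/2\}$. If $\phi$ has spectral support in $(M^2,L^2]$, then
\[
\iint W|S(t)\phi|^2\le L^{0+}\big(\gamma+M^{-2}\|W\|_\infty\big)\|\phi\|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a Schwartz function $a(t)$ with $|a|\geq1$ on $[-T,T]$ and $\operatorname{supp}\hat a\subset[-1,1]$. Let $y=a(t)S(t)\phi$. Its Fourier transform in time is $\hat a(\tau-H)\phi$. For $L\geq L_\nu$ and $|\tau|\le4L^2$, Lemma \ref{lem:form} gives
\[
\|R_\tau^{-1}g\|\le\|R_\tau(\Delta+\tau)g\|+L^{\nu/2}\|g\|\le\|(H-\tau)g\|+\tfrac12\|R_\tau^{-1}g\|+L^{\nu/2}\|g\| .
\]
Apply this to $g=\hat a(\tau-H)\phi$ and integrate in $\tau$. We obtain the first of the bounds
\begin{equation}\label{Xb}
\begin{split}
\|\langle D_t+\Delta\rangle^{1/2}y\|_{L^2(\R^3)}&\le L^{0+}\|\phi\|,\\
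\|\langle D_t+\Delta\rangle y\|_{L^2(\R^3)}&\le L\cdot L^{0+}\|\phi\| .
\end{split}
\end{equation}
The second follows from \eqref{bdd}, and it also gives the first when $L<L_\nu$.

Let $\mathcal N$ be a seminorm that is invariant under multiplication by $e^{it\tau}$ and satisfies $\mathcal N(e^{-it\Delta}f)\le\|f\|$. The part $y_j$ of $y$ with modulation $\langle\tau-|\zeta|^2\rangle\sim2^j$ is a superposition of modulated free waves, so $\mathcal N(y_j)\lesssim2^{j/2}\|y_j\|_{L^2}$. Use the first bound of \eqref{Xb} for $2^j\le L^4$ and the second for $2^j>L^4$. This gives
\begin{equation}\label{transf}
\mathcal N(y)\le L^{0+}\|\phi\| .
\end{equation}

(i) By a dyadic decomposition we may suppose that $\langle H\rangle\sim R^2$ on the spectral support of $\phi$. For $P_{\le CR}y$, use \eqref{transf} with the free Strichartz and Bernstein inequalities. On the Fourier support of $P_{>CR}y$ the modulation is comparable to $|\zeta|^2$. So \eqref{Xb} bounds $P_{>CR}y$ in $L^2H^1$ by $L^{0+}\|\phi\|$, and in $L^2H^2$ by $L^2L^{0+}\|\phi\|$. Hence it is bounded in $L^2L^\infty$ by $L^{0+}\|\phi\|$. Bernstein's inequality in time converts this to $L^qL^\infty$ at the cost $R^{1-2/q}$.

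(ii) Apply \eqref{transf} to the part of $y$ with $|\zeta|\geq M/2$. The remaining part has modulation $\gtrsim M^2$, so by \eqref{Xb} its $L^2_{t,x}$ norm is at most $L^{0+}M^{-1}\|\phi\|$.
\end{proof}

The next proposition contains Theorem \ref{thm:lin}.

\begin{prop}\label{prop:lin}
For $\eps\in[0,\frac12]$, the groups $S_{\eps,L}$ converge strongly, as $L\to\infty$, to a unitary group $S_\eps$. It equals $e^{itH_\eps}$ if $\eps>0$, and it satisfies Lemma \ref{lem:en}(i) and (ii). If $2<q<\infty$ and $1-\frac2q<s<1$, there are $\beta,c>0$ such that, for $\|f\|_{\Sigma^s}\le1$,
\begin{gather}
\|S_\eps f\|_{L^qC^\beta}\lesssim1,\qquad\|S_\eps f-S_0f\|_{L^\infty L^2}\lesssim\eps^c,\label{lin1}\\
\|S_\eps f-S_{\eps,L}\Pi f\|_{L^\infty L^2\cap L^qL^\infty}\lesssim L^{-c}.\label{lin2}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{wdom}, for large $L$ the pairs with indices $(\eps,L)$ and $(\eps,2L)$ are $L^{-c}$-close. For small $\eps$ and $L\geq1/\eps$, the pairs with indices $(\eps,L)$ and $(0,L)$ are $\eps^c$-close. Also $\|f-\Pi f\|\le L^{0+}L^{-s}$. So Lemma \ref{lem:en} gives the existence of $S_\eps$ and all the $L^2$ and $\Sigma^s$ estimates. If $\eps>0$ and $\phi\in C_c^\infty$, then $H_{\eps,L}\phi=H_\eps\phi$ for large $L$. Thus the generator of $S_\eps$ extends $H_\eps|_{C_c^\infty}$, and so equals its closure.

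On each dyadic spectral block, interpolate between Lemma \ref{lem:str}(i) and the first bound in \eqref{ell}. This gives
\[
\|S_{\eps,L}\Pi f\|_{L^qC^{2\beta}}\le L^{0+}
\]
for some $\beta=\beta(s,q)>0$. The difference of the functions $S_{\eps,L}\Pi f$ for two consecutive values of $L$ is $O(L^{-c})$ in $L^\infty L^2$. By interpolation it is $O(L^{-c'})$ in $L^qC^\beta$. Summing over dyadic $L$ finishes the proof.
\end{proof}

\section{Nonlinear estimates}\label{sec:non}

\subsection{Local theory}
For a solution $u\in C(J;\Sigma^s)$, where $0\in J\subset[-T,T]$, set
\[
\Gamma=1+\int_J\|u\|_\infty^p\,dt,\qquad X_s=\Gamma+\|u\|_{L^\infty(J;\Sigma^s)} .
\]

\begin{prop}\label{prop:loc}
Let $\bar p<q<\infty$, $1-\frac2q<s<1$ and $u_0\in\Sigma^s$. There are $t_0>0$, depending only on $\|u_0\|_{\Sigma^s}$, and a solution in $C([-2t_0,2t_0];\Sigma^s)$ whose norm in $L^\infty\Sigma^s\cap L^qL^\infty$ is $\lesssim\|u_0\|_{\Sigma^s}$. Solutions are unique and conserve the $L^2$ norm. On any interval $J$ as above,
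\begin{gather}
\|u\|_{L^\infty\Sigma^s}\le Ce^{C\Gamma}\|u_0\|_{\Sigma^s},\label{gron}\\
\|u\|_{L^qC^\beta}+\sup_{0<h<1}h^{-\beta}\|u-u(\cdot-h)\|_{L^qL^\infty}\lesssim X_s^{C(p)},\label{reg}
\end{gather}
for some $\beta=\beta(p,s,q)>0$.
\end{prop}

\begin{proof}
We have
\[
\|F(u)\|_{\Sigma^s}\lesssim\|u\|_\infty^p\|u\|_{\Sigma^s},\qquad\|F(u)-F(u')\|\lesssim(\|u\|_\infty^p+\|u'\|_\infty^p)\|u-u'\| .
\]
Since $q>p$, Proposition \ref{prop:lin} shows that the right side of \eqref{mild} is, for short times, a contraction of a ball of $L^\infty\Sigma^s\cap L^qL^\infty$ in the metric of $L^\infty L^2$. The group $S_\eps$ is strongly continuous on $\Sigma^s$, by density and interpolation, so the solution is continuous in $\Sigma^s$.

Gronwall's lemma gives uniqueness and \eqref{gron}. The $L^2$ norm is conserved because $|u|^p\in L^1L^\infty$ is a real potential. The first term of \eqref{reg} is bounded by \eqref{lin1}. For the second, interpolate the first with
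\[
\|u(t)-u(t-h)\|\lesssim h^{s/2}X_s+h^{1-p/q}\|u\|_{L^qL^\infty}^p\|u_0\| .\qedhere
\]
\end{proof}

The weighted part of the norm obeys a polynomial bound.

\begin{lemma}\label{lem:wt}
If $0<\sigma_0<s$, then $\|u\|_{L^\infty\Sigma^{\sigma_0}}\lesssim\Gamma^6+\|u\|_{L^\infty H^{\sigma_0}}$, with a constant depending on $\|u_0\|_{\Sigma^s}$.
\end{lemma}

\begin{proof}
Let $\phi=\phi_0(w/M)$, where $\phi_0=0$ on $[0,\frac12]$ and $\phi_0=1$ on $[1,\infty)$. Since $w^4$ is Lipschitz, $|\nabla\phi|\lesssim M^{-4}$. Put $Z=\|u\|_{L^\infty\Sigma^{\sigma_0}}$ and
\[
y=S_\eps(t)\phi u_0+i\int_0^tS_\eps(t-t')\phi F(u)\,dt' .
\]
Lemma \ref{lem:en}(ii), at regularity $2\sigma_0/3$, gives $\|y-\phi u\|\lesssim M^{-4\sigma_0/3}\Gamma Z^{2/3}$. Write $\phi F(u)=|u|^py+|u|^p(\phi u-y)$. The real potential $|u|^p$ preserves the $L^2$ norm, so
\[
\|y\|\le\|\phi u_0\|+\Gamma\|y-\phi u\|_{L^\infty L^2}.
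\]
Therefore $\|\phi u\|\lesssim M^{-s}+M^{-4\sigma_0/3}\Gamma^2Z^{2/3}$. Multiply by $M^{\sigma_0}$ and sum over dyadic $M$. We get $\|w^{\sigma_0}u\|\lesssim1+\Gamma^2Z^{2/3}$, and the lemma follows.
\end{proof}

\subsection{The induction on scales}
Fix $u_0\in\Sigma^s$ and a solution $u\in C([-2t_0,T'];\Sigma^s)$ with $t_0\le T'\le T$. From now on, constants may depend on $\|u_0\|_{\Sigma^s}$ and $T$, but not on $T'$ or $\eps$.

We use exponents $s_c<\sigma_0<\sigma<s$. Let $\beta$ be an exponent for which \eqref{reg} holds at regularity $\sigma_0$, and let
\[
\theta=1-\tfrac p2(1-\sigma)>0,\qquad0<\kappa\le\min(\beta,\theta/2),\qquad c=\tfrac14\min(\kappa,p\kappa).
\]
These parameters are chosen in Section \ref{sec:ap}. A small $\eta>0$ is chosen after them, and a large integer $n$ after $\eta$.

Take a real $\psi\in C_c^\infty((0,1))$ with $\int\psi=1$ and $\int h^j\psi(h)\,dh=0$ for $1\le j\le n$. Define
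\begin{gather*}
Q_Mf(t)=\int\psi(h)f(t-M^{-2}h)\,dh,\\
\K_M(f)=\inf_g\big(\|g\|_{H^1}^2+\|g\|_{L^{p+2}}^{p+2}+M^2\|f-g\|^2\big).
\end{gather*}
The operator $Q_M$ approximately projects onto time frequencies $\lesssim M^2$, and it only uses the past. We call a dyadic number $M$ \emph{good} if, on $I=[-t_0,T']$,
\begin{equation}\label{good}
\K_M(u(t))\le M^{2-2\sigma},\qquad\|Q_Mu(t)\|_\infty\le M^{1-\sigma},\qquad\|u-Q_Mu\|_{L^{\bar p}L^\infty}\le M^{-\kappa}.
\end{equation}

Choose $q$ with $1-s<\frac2q<1-\sigma$. With constants depending on $X_s$, we have
\begin{equation}\label{start}
\K_M(u(t))\lesssim M^{2-2s},\qquad\|Q_Mu(t)\|_\infty\lesssim M^{2/q},\qquad\|u-Q_Mu\|_{L^{\bar p}L^\infty}\lesssim M^{-2\beta}.
\end{equation}
For the first bound take $g=P_{\le M}u$, and note that $p-(p+2)s\le2-2s$. The other two follow from \eqref{reg}. Hence all sufficiently large $M$ are good, with a threshold that depends on $X_s$. On $[-t_0,t_0]$, the bounds \eqref{start} hold with constants depending only on $\|u_0\|_{\Sigma^s}$.

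\begin{prop}\label{prop:key}
Suppose that $p$ is an even integer and $s>s_c$, or that $p>0$ is arbitrary and $s$ is close enough to $1$, depending on $p$. Then one can choose the parameters and a number $N_0$, independent of $T'$ and $\eps$, with the following property. If $N\geq N_0$ and all dyadic $M\geq N$ are good, then $N/2$ is good.
\end{prop}

By \eqref{start}, it suffices to prove the inequalities \eqref{good} for $N/2$ on $[t_0,T']$, with $o(N^{-\kappa})$ on the right of the last one. The next two sections do this.

\section{Modified energies}\label{sec:en}

Assume that $N$ is large and that all dyadic $M\geq N$ are good. Put
\[
E=N^{2-2\sigma},\qquad\Lambda=E^{p/4}=N^{1-\theta},\qquad K=N^{2-2s}.
\]

\subsection{Reduction to a truncated operator}
By \eqref{good}, $\Gamma\lesssim\Lambda^2$, $\|P_{\le N}u\|_{H^1}\lesssim E^{1/2}$, and $\|P_{>M}u\|\lesssim M^{-\sigma}$ for $M\geq N$. So Lemma \ref{lem:wt} gives
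\begin{equation}\label{crude}
X_{\sigma_0}\lesssim E^{C(p)} .
\end{equation}

Let $L$ be a dyadic number comparable to a large fixed power of $N$. We write $H=H_{\eps,L}$ and $S=S_{\eps,L}$. A term is \emph{negligible} if it is $O(N^{-a})$, where $a$ can be made as large as we wish by increasing $n$ and $\log L/\log N$. Negligible terms will only be multiplied by powers of $N$ that do not depend on these two choices, and we often omit them.

We write $x\la y$ if $x\lesssim N^{C\eta}y$, where $C$ does not depend on $\eta$. In particular $L^{0+}\la1$.

Define
\[
\tilde u(t)=S(t)\Pi u_0+i\int_0^tS(t-t')\Pi F(u(t'))\,dt' .
\]
By \eqref{lin2} and \eqref{crude}, $\tilde u-u$ is negligible in $L^\infty L^2\cap L^{\bar p}L^\infty$. Likewise $\Pi F(u)-F(\tilde u)$ is negligible in $L^1L^2$. So $\tilde u$ satisfies \eqref{good} and \eqref{start} for $M\le N^2$, up to negligible errors, and it suffices to estimate $\tilde u$. \emph{We now write $u$ for $\tilde u$.} Then
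\begin{equation}\label{eq}
u=\Pi u,\qquad D_tu=Hu+F(u)+\negl,
\end{equation}
where the error is measured in $L^1L^2$.

A \emph{window} is a time interval of length $N^{-2}$. By \eqref{good}, on every window in $I$,
\begin{equation}\label{win}
\int\|u\|_\infty^p\,dt\lesssim N^{-2\theta}+N^{-p\kappa}\lesssim N^{-4c}.
\end{equation}
Below, $M_0\le N/2$ is a number with $N\la M_0$. We use a bounded number of time averages, each of which looks back by $o(1)$ as $N\to\infty$. Hence all the times involved stay in $I$.

\subsection{The energy density}
Let $U=K-V$, so that $H+K=\D^*\D+U$. By \eqref{bdd}, $U\sim K$ and $|\nabla A|^2\le K$. For $v=Q_Mu$ define
\begin{gather*}
e=|\D v|^2+U|v|^2+\tfrac2{p+2}|v|^{p+2},\qquad\dot v=(\partial_t+iK)v,\\
r=D_tv-Hv-F(v)=Q_MF(u)-F(v)+\negl
\end{gather*}
Then $|\nabla v|^2\lesssim e$ and $-i\dot v=\D^*\D v+Uv+F(v)+r$. A direct computation gives
\begin{equation}\label{cons}
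\partial_te=\operatorname{div}j-2\operatorname{Re}(\overline{\dot v}\,r),\qquad j=2\operatorname{Re}(\overline{\dot v}\,\D v).
\end{equation}

\begin{lemma}\label{lem:static}
Let $K\le E_1\le E$, and suppose that $\K_N(u)\la E_1$ on $[t-M_0^{-2},t]$. Let $M_0\le M\le N$, $v=Q_Mu$ and $0\le h\le M_0^{-2}$. Then, at time $t$,
\begin{gather}
\int_{t-h}^t\|F(u)\|\,dt'\la N^{-1-4c}E_1^{1/2},\label{st1}\\
\|u-u(\cdot-h)\|+\|u-v\|+N^{-2}\big(\|\partial_tv\|+\|Hv\|\big)\la N^{-1}E_1^{1/2},\label{st2}\\
\int e\,dx+\|v\|_\infty^2\la E_1 .\label{st3}
\end{gather}
\end{lemma}

\begin{proof}
At each time let $g$ almost minimize $\K_N(u)$. We have $|u|^{p+1}\lesssim|g|^{p+1}+|u|^p|u-g|$. By the Gagliardo--Nirenberg inequality,
\[
\|g\|_{L^{2p+2}}^{2p+2}\lesssim\|g\|_{L^{p+2}}^{p+2}\|\nabla g\|^p\la E_1\Lambda^2 .
\]
Together with \eqref{win}, this gives \eqref{st1}.

Next,
\[
\|(S(-h)-1)u\|\le h^{1/2}\||H|^{1/2}g\|+2\|u-g\|\la N^{-1}E_1^{1/2}.
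\]
Duhamel's formula and \eqref{st1} then bound $u-u(\cdot-h)$. Both $u-v$ and $M^{-2}\partial_tv$ are averages of such differences. The bound on $Hv$ follows from \eqref{eq} and \eqref{st1}.

Finally, write
\[
\langle(H+K)v,v\rangle=\langle(H+K)v,g\rangle+\langle(H+K)v,v-g\rangle .
\]
The first term is $\la\|(H+K)^{1/2}v\|E_1^{1/2}$, and the second is $\la E_1$. This bounds the quadratic part of $\int e$, and \eqref{ell} then bounds $\|v\|_\infty$. For the remaining part use $|v|^{p+2}\lesssim|g|^{p+2}+|v|^p|v-g|^2$ and $\|v\|_\infty^p\la N^2$.
\end{proof}

The lemma applies with $E_1=E$ at all the times that we consider. By \eqref{start}, it applies with $E_1=K$ near $t=0$.

\begin{lemma}\label{lem:close}
Let $v=Q_Mu$ with $M_0\le M\le N$, and let $c'=\min(c,s-\sigma)$. Suppose that $\|u-v\|\la N^{-\sigma-c'}$ on $[0,T']$. Suppose also that every subinterval of $[0,T']$ of length $M_0^{-2}$ contains a time at which $\int e\la N^{-2c'}E$. Then, if $\eta$ is small, the first two inequalities in \eqref{good} hold for $N/2$ on $[t_0,T']$.
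\end{lemma}

\begin{proof}
Given $t\geq t_0/2$, choose such a time $t'\in[t-M_0^{-2},t]$. By \eqref{st1},
\[
\|u(t)-v(t')\|\le\|u(t)-S(t-t')u(t')\|+\|(u-v)(t')\|+\|(S(t-t')-1)v(t')\|\la N^{-\sigma-c'}.
\]
Taking $g=v(t')$, we obtain
\[
\K_{N/2}(u(t))\le\K_N(u(t))\la N^{-2c'}E .
\]
Now \eqref{st3}, with $E_1=N^{-2c'}E$, gives $\|Q_{N/2}u\|_\infty\la N^{-c'}E^{1/2}$. For small $\eta$, both bounds gain a power of $N$ over \eqref{good}.
\end{proof}

\section{The a-priori bound}\label{sec:ap}

\subsection{Polynomial nonlinearities}
Let $p$ be an even integer. Choose $\sigma\geq\frac34s$ and $\kappa\le\frac12(\sigma-s_c)$, in addition to the previous restrictions. Here $4c=\kappa$. Let $\ell_*=\lceil2/c\rceil+1$ and $i_*=4\ell_*+5$. For $0\le i\le i_*$ put
\[
M_i=N^{1-(i_*-i)\eta},\qquad v_i=Q_{M_i}u,\qquad z_i=u-v_i ,
\]
and abbreviate $Q_{M_i}$ to $Q_i$.

Call a function $f$ \emph{$i$-slow} if $\|\partial_t^jf\|\lesssim N^CM_i^{2j}$ for $j\le n$, in the spatial norm under consideration. By Taylor's formula, $(1-Q_M)f$ and $(1-Q_M^*)f$ are then negligible for $M\geq M_{i+1}/2$. By \eqref{eq} and \eqref{ell}, $v_i$ and $\dot v_i$ are $i$-slow in $H^1\cap L^\infty$. Hence so are polynomial expressions in these functions and their conjugates, such as $F(v_i)$. This is where the smoothness of $F$ is essential.

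For $i\geq1$ and $W(t,x)\geq0$ define
\[
|W|_i=\sup_{\text{windows }I'}\int_{I'}\|W\|_\infty\,dt+\sup_\phi\iint W|S(t)\phi|^2 ,
\]
where $\phi$ runs over unit vectors with spectral support in $(M_{i-1}^2,L^2]$. Define also
\[
\|z\|_i^2=\sup_{|W|_i\le1}\iint W|z|^2 .
\]
Both quantities are monotone, subadditive and invariant under time translations. We have $|W|_{i+1}\le|W|_i\le2\|W\|_{L^1L^\infty}$. Summing over a partition into windows,
\begin{equation}\label{norms}
\|z\|_{L^\infty L^2}^2\lesssim\|z\|_i^2\le\sum_{I'}\|z\|_{L^\infty(I';L^2)}^2 .
\end{equation}

In the next three lemmas, $J$ is an interval, $J^+$ is $J$ extended to the left by $10M_0^{-2}$, and $1\le i\le i_*-4$. We set
\[
\gamma=\big||u|^p\mathbf 1_{J^+}\big|_i,\qquad b=\|z_i\mathbf 1_{J^+}\|_i ,
\]
and we assume $\gamma\le1$. The symbol $\mathcal A$ denotes convolution in time with a positive measure of bounded mass supported in $[0,2M_0^{-2}]$. It may change from line to line. By Jensen's inequality and translation invariance,
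\begin{equation}\label{basic}
\iint\mathcal A|u|^p\,(\mathcal A|z_i|)^2\lesssim\gamma b^2 ,
\end{equation}
where the time integral is over $J$ extended to the left by $8M_0^{-2}$.

\begin{lemma}\label{lem:high}
Let $b'=\gamma b+\sup_{J^+\setminus J}\|z_{i+1}(t)\|$. Up to negligible terms,
\[
\|z_{i+1}\mathbf 1_J\|_{i+1}\la b',\qquad\|z_{i+1}\|_{L^p(J;L^\infty)}\lesssim N^{C\eta}N^{s_c}b'+N^{-(1+\eta)\kappa}.
\]
\end{lemma}

\begin{proof}
Write $z=z_{i+1}$, $f=F(u)-F(v_i)$ and $W=|u|^p+|v_i|^p$. We restrict $f$ and $W$ to $J$ extended by $8M_0^{-2}$. Then $|W|_i\lesssim\gamma$, and $f=W^{1/2}g$ with $\|g\|_{L^2_{t,x}}^2\lesssim\gamma b^2$. Hence
\begin{equation}\label{fwin}
\Big(\sum_{I'}\|f\|_{L^1(I';L^2)}^2\Big)^{1/2}\lesssim\gamma b .
\end{equation}
Since $F(v_i)$ is $i$-slow,
\begin{equation}\label{zeq}
D_tz=Hz+(1-Q_{i+1})f+\negl
\end{equation}
Let $\Pi^\flat$ and $\Pi^\sharp$ be the spectral projectors of $H$ onto $(-\infty,M_i^2]$ and $(M_i^2,L^2]$.

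\smallskip\noindent
\emph{Low spectrum.} Fix $t$ and let $t_1=t-M_{i+1}^{-2}$. On $[t_1,t]$, let $y$ solve $D_ty=Hy+\Pi^\flat F(v_i)$ with $y(t_1)=\Pi^\flat u(t_1)$. The equation shows that $y$ is $i$-slow in $L^2$, so $(1-Q_{i+1})y(t)$ is negligible. Comparing $y$ with $\Pi^\flat u$, we get
\[
\|\Pi^\flat z(t)\|\lesssim\int_{t_1}^t\|f\|\,dt'+\negl
\]
By \eqref{fwin},
\begin{equation}\label{low}
\Big(\sum_{I'}\|\Pi^\flat z\|^2_{L^\infty(I';L^2)}\Big)^{1/2}\la\gamma b .
\end{equation}
By \eqref{norms}, this bounds the contribution of $\Pi^\flat z$ to $\|z\mathbf 1_J\|_{i+1}$.

\smallskip\noindent
\emph{High spectrum.} Use Duhamel's formula for \eqref{zeq}, starting $4M_0^{-2}$ before $J$. The free term is controlled by the definition of $\|\cdot\|_{i+1}$. The forcing is an average of time translates of $W^{1/2}g$. So it suffices to show that, if $|W'|_{i+1}\le1$, the operator with kernel
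\[
\mathbf 1_{t'<t}\,W'(t)^{1/2}S(t-t')\Pi^\sharp W(t')^{1/2}
\]
has norm $\lesssim\gamma^{1/2}\log N$ on $L^2_{t,x}$.

Decompose $\{t'<t\}$ dyadically into triangles over windows and $O(\log N)$ families of squares. Within one family, different squares have disjoint projections on both axes. On a square the operator factors through $L^2(\R^2)$, so its norm is at most $(|W'|_{i+1}|W|_{i+1})^{1/2}\lesssim\gamma^{1/2}$. On a triangle the same bound follows from the window part of the definition of $|\cdot|_{i+1}$. Summing proves the first estimate.

\smallskip\noindent
\emph{The $L^pL^\infty$ norm.} Let $q=p+\eta$ and $\mathcal G=(1+N^{-2}(H+K))^{-1}\Pi$. By \eqref{ell} and Lemma \ref{lem:str}(i),
\[
\|\mathcal G\phi\|_\infty\la N\|\phi\|,\qquad\|\mathcal GS(t)\phi\|_{L^qL^\infty}\la N^{s_c}\|\phi\| .
\]
The first bound and \eqref{low} control $\mathcal G\Pi^\flat z$. The second bound, Duhamel's formula and the Christ--Kiselev lemma \cite{CK}, which applies because $q>2$, control $\mathcal G\Pi^\sharp z$. Together they give $\|\mathcal Gz\|_{L^qL^\infty}\la N^{s_c}b'$.

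Let $N'\sim N^{1+\eta}$ be dyadic. By \eqref{zeq},
\[
Q_{N'}z=\big(1+N^{-2}(D_t+K)\big)Q_{N'}\mathcal Gz-N^{-2}\mathcal GQ_{N'}(1-Q_{i+1})f+\negl
\]
In the first term, $\mathcal Gz$ is convolved in time with a kernel of $L^1$ norm $\la1$. By \eqref{fwin}, the $L^qL^\infty$ norm of the second term is $\la N^{-2}\cdot N\cdot N^{2-2/q}\gamma b$. So $\|Q_{N'}z\|_{L^qL^\infty}\la N^{s_c}b'$. Finally,
\[
z-Q_{N'}z=(1-Q_{i+1})(u-Q_{N'}u)
\]
is $O(N'^{-\kappa})$ in $L^pL^\infty$, because $N'$ is good.
\end{proof}

In the next two lemmas, $v=v_{i+1}$, and $e,j,r$ are the associated quantities. Let $k(t)=M_i^2k_0(M_i^2t)^n$, where $k_0$ is smooth, positive on $(0,1)$, zero elsewhere, and normalized so that $\int k=1$.

\begin{lemma}\label{lem:flux}
Up to negligible terms,
\[
\int_J\sup_{\|a\|_{L^\infty(\R^2)}\le1}\Big|k*\int a\,\overline{\dot v}\,r\,dx\Big|\,dt\la N^2\gamma b^2,\qquad\int\|r\|^2dt\la N^2\gamma b^2 .
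\]
The last integral is taken over $J$ extended to the left by $2M_0^{-2}$.
\end{lemma}

\begin{proof}
Keep the notation $f=F(u)-F(v_i)$. Up to negligible terms,
\[
v-v_i=Q_{i+1}z_i,\qquad z_{i+1}=(1-Q_{i+1})z_i,\qquad r=Q_{i+1}f+F(v_i)-F(v).
\]
By \eqref{fwin}, $\|Q_{i+1}f\|_{L^2_{t,x}}\la N\gamma b$. By \eqref{st3} and \eqref{basic}, $\|F(v_i)-F(v)\|^2_{L^2_{t,x}}\la\Lambda^2\gamma b^2$. This proves the second estimate.

For the first, split $\dot v=\dot v_i+(\dot v-\dot v_i)$. Since $|\dot v-\dot v_i|\la N^2\mathcal A|z_i|$, the contribution of $\dot v-\dot v_i$ is bounded by \eqref{basic} and the formula for $r$.

For the remaining part, fix $t$ and $a$, and put $\Psi(t',x)=k(t-t')a(x)\overline{\dot v_i}(t',x)$. This function is $i$-slow. Moving $Q_{i+1}$ onto $\Psi$, we find
\[
\iint\Psi r=\iint\Psi\,(F(u)-F(v))+\negl
\]
By Taylor's formula,
\[
F(u)-F(v)=dF(v_i)z_{i+1}+O\big((|u|+|v|+|v_i|)^{p-1}(|z_i|+|v-v_i|)|z_{i+1}|\big).
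\]
The linear term contributes negligibly, because $\Psi\,dF(v_i)$ is $i$-slow and $z_{i+1}=(1-Q_{i+1})u$. Since $|\dot v_i|\la N^2\mathcal A|u|$, the remainder contributes
\[
\la N^2\,k*\int\mathcal A|u|^p(\mathcal A|z_i|)^2dx .
\]
This bound does not depend on $a$. Integrate in $t$ and use \eqref{basic}.
\end{proof}

The next lemma expresses that the energy of $v$ travels much more slowly than a wave of higher frequency.

\begin{lemma}\label{lem:virial}
If $N^2\gamma b^2\la E$, then $\big||v|^p\mathbf 1_J\big|_{i+4}\la N^{-4c}$.
\end{lemma}

\begin{proof}
Let $R=M_{i+2}$, and let $\Phi$ be the primitive of $\operatorname{sech}$ that vanishes at $-\infty$. Define
\[
m(t,x_1)=k*\int\Phi(R(x_1-y_1))\,e(t,y)\,dy,\qquad m'=\partial_{x_1}m .
\]
Then $0\le m\la E$, $m'\geq0$ and $|\partial_{x_1}^2m'|\lesssim R^2m'$.

\smallskip\noindent
\emph{Step 1: the speed of the energy.} We claim that
\begin{equation}\label{speed}
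|\partial_tm|\le CRm'+\epsilon(t),\qquad\int_J\epsilon\,dt\la E ,
\end{equation}
with $C$ independent of $N$. Let $\mathcal B$ denote convolution with a positive measure of bounded mass supported in $[0,R^{-2}]\times B(0,1/R)$. Since $v$ is $(i+1)$-slow, $\dot v=(\partial_t+iK)Q_{i+2}v$ up to a term negligible in $H^1$. Hence
\[
|\dot v-\rho_{1/R}*\dot v|\lesssim R\,\mathcal B|\nabla v|\lesssim R\,\mathcal Be^{1/2}.
\]
For small $\eta$, the quantities $|\nabla A|$, $U^{1/2}$ and $\|v\|_\infty^{p/2}$ are all at most $R$. So the equation for $\dot v$ gives
\[
|\rho_{1/R}*\dot v|\lesssim R\,\mathcal Be^{1/2}+\mathcal B|r| .
\]
Therefore $|j|\lesssim R\,\mathcal Be+R^{-1}\mathcal B|r|^2$, up to a term negligible in $L^\infty L^1$.

The function $\operatorname{sech}$ is comparable to its translates by at most $1$. For $0\le h\le R^{-2}$ we have
\[
k(t-h)\lesssim k(t)+M_i^2(M_i/R)^{2n},
\]
and the last term is negligible. Now insert \eqref{cons} into the definition of $m$. The term $R\,\mathcal Be$ contributes at most $CRm'$, up to a negligible error. The terms $R^{-1}\mathcal B|r|^2$ and $\overline{\dot v}r$ contribute to $\epsilon$, and they are bounded by Lemma \ref{lem:flux}. This proves \eqref{speed}.

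\smallskip\noindent
\emph{Step 2: a virial estimate.} Let $\Upsilon<\infty$ be the best constant in
\[
\int_J\int m'|e^{-it\Delta}f|^2\le\Upsilon\|f\|^2,\qquad\operatorname{supp}\hat f\subset\{|\zeta_1|\geq M_{i+3}/4\}.
\]
For such a function $f$, put $y=\partial_1^{-1}e^{-it\Delta}f$. The one-dimensional Morawetz identity reads
\[
\frac d{dt}\operatorname{Im}\int m\,\bar y\,\partial_1y=-2\int m'|\partial_1y|^2+\frac12\int(\partial_1^2m')|y|^2+\int(\partial_tm)\operatorname{Im}(\bar y\,\partial_1y).
\]
Integrate over $J$. Use \eqref{speed}, the bound $\|y\|\le4\|f\|/M_{i+3}$, and the definition of $\Upsilon$ for both $y$ and $\partial_1y$. We obtain
\[
\Upsilon\lesssim N^{C\eta}\frac EN+\frac R{M_{i+3}}\Upsilon .
\]
Since $R/M_{i+3}=N^{-\eta}$, it follows that $\Upsilon\la E/N$.

\smallskip\noindent
\emph{Step 3: $m'$ dominates $|v|^p$.} Let $\Theta=\Lambda/E$ if $p\geq4$, and $\Theta=K^{-1/2}$ if $p=2$. Fix $(t,x)$, and let $e_*$ be the integral of $e(t,\cdot)$ over the strip $|y_1-x_1|\le2/R$.

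Telescope over mollifications at dyadic scales and apply Poincar\'e's inequality. We can stop after $O(\log N)$ steps, since $\|v\|_{C^{1/2}}\le N^C$. This gives $|v-\rho_{1/R}*v|^2\la e_*$ at $(t,x)$, up to a negligible term. As $e_*\la E$, we get
\[
|v-\rho_{1/R}*v|^p\la\Theta Re_* .
\]
Next, the fundamental theorem of calculus gives
\[
\sup_{y_2}|v|^{\frac p2+2}\lesssim\int e\,dy_2,\qquad\sup_{y_2}|v|^2\lesssim K^{-1/2}\int e\,dy_2 .
\]
For $p\geq4$, combine the first inequality with $\|v\|_\infty^{p/2-2}\la\Lambda/E$. For $p=2$ use the second. In both cases $|\rho_{1/R}*v|^p\la\Theta Re_*$.

Thus $|v|^p\la\Theta Re_*$. Now use $v=Q_{i+2}v+\negl$ and Jensen's inequality in time. Since $k\gtrsim M_i^2$ near $\frac12M_i^{-2}$,
\[
|v(t,x)|^p\la\Theta\,m'(t+\tfrac12M_i^{-2},x_1)+\negl
\]
We use this on $J$, except on its final part of length $M_i^{-2}$. On that part we use $|v|^p\la\Lambda^2$.

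\smallskip\noindent
\emph{Conclusion.} The same arguments apply with $x_1$ and $x_2$ exchanged. Hence, if $\hat f$ is supported in $\{|\zeta|\geq M_{i+3}/2\}$,
\[
\int_J\int|v|^p|e^{-it\Delta}f|^2\la\Big(\frac{\Theta E}N+\frac{\Lambda^2}{N^2}\Big)\|f\|^2 .
\]
For $p\geq4$ we have $\Theta E/N=N^{-\theta}$. For $p=2$ we have $\theta=\sigma$ and $\Theta E/N=N^{s-2\sigma}\le N^{-\theta/2}$. Since $4c\le\theta/2$, the lemma follows from Lemma \ref{lem:str}(ii) and $|v|^p\la\Lambda^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for even $p$]
We claim that for $0\le\ell\le\ell_*$, $i=4\ell+1$, and every interval $J$ of length at most $N^{\ell c}M_0^{-2}$,
\begin{equation}\label{ind}
\big||u|^p\mathbf 1_J\big|_i\la N^{-4c},\qquad\|z_i\mathbf 1_J\|_i\la N^{-\sigma}.
\end{equation}
Here $J$ is contained in $[-t_0/2,T']$, with the left endpoint of this range moved to the right by $O(M_0^{-2})$ at each step.

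For $\ell=0$, the claim follows from \eqref{win}, \eqref{st2} and \eqref{norms}. Assume it for $\ell$, and let $J$ be at most $N^c$ times longer. Subdividing $J^+$, we get
\[
\gamma\la N^{-3c},\qquad b\la N^{c/2-\sigma}.
\]
By \eqref{st2}, $b'\la N^{-\sigma}$ in Lemma \ref{lem:high}. Four successive applications of that lemma give the second bound of \eqref{ind} for the index $i+4$. The first application also gives
\[
\big||z_{i+1}|^p\mathbf 1_J\big|_{i+4}\le2\|z_{i+1}\|^p_{L^p(J;L^\infty)}\la N^{-p\kappa}.
\]
Moreover $N^2\gamma b^2\la N^{-2c}E$, so Lemma \ref{lem:virial} applies. Since $|u|^p\lesssim|v_{i+1}|^p+|z_{i+1}|^p$, we obtain the first bound of \eqref{ind} for the index $i+4$. The number of steps does not depend on $\eta$, so the claim is proved.

For $\ell=\ell_*$, the claim applies to $J^+$ with $J=[0,T']$. Thus $\gamma\la N^{-4c}$ and $b\la N^{-\sigma}$. Let $v=v_{i+1}$. Near $t=0$, Lemma \ref{lem:static} holds with $E_1=K$. So Lemma \ref{lem:high} and \eqref{norms} give
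\[
\|u-v\|_{L^\infty(J;L^2)}\la N^{-s}+N^{-\sigma-4c}.
\]
Likewise, \eqref{cons} and Lemma \ref{lem:flux} with $a=1$ give
\[
k*\int e\,dx\la K+N^{-4c}E\qquad\text{on }J .
\]
Lemma \ref{lem:close} now yields the first two inequalities in \eqref{good} for $N/2$.

Finally, $u-Q_{N/2}u=(1-Q_{N/2})z_{i+1}+\negl$ By Lemma \ref{lem:high}, its norm in $L^p([t_0,T'];L^\infty)$ is
\[
\lesssim N^{C\eta}N^{s_c-\sigma}+N^{-(1+\eta)\kappa}=o(N^{-\kappa}),
\]
provided $\eta$ is small.
\end{proof}

\subsection{General powers}

\begin{proof}[Proof of Proposition \ref{prop:key} for $s$ close to $1$]
Fix $\sigma_0\in(\max(s_c,\frac p{p+1}),1)$ depending only on $p$, and let $\kappa=\min(\beta,\frac14)$. In this proof, the exponents $C,c_1,c_2>0$ depend only on $p$. We take $s_p\geq\sigma_0$ close to $1$ and $s_p<\sigma<s$. Then $\theta\geq\frac12$, and $E^C$ is as small a power of $N$ as we wish. Let $M_0=N/2$ and $v=Q_Nu$.

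By \eqref{reg} and \eqref{crude},
\[
\|u-Q_{N/2}u\|_{L^{\bar p}L^\infty}\lesssim E^CN^{-2\beta}=o(N^{-\kappa}).
\]
It remains to check the hypotheses of Lemma \ref{lem:close}. For $0\le h\le N^{-2}$ let $d_h=u-u(\cdot-h)$. We claim that, for $0\le h'\le N^{-2}$,
\begin{equation}\label{gen}
\int_0^{T'}\!\!\int|u(t-h')|^{\bar p}|d_h(t)|^2\,dx\,dt\la E^CN^{-2-c_1}.
\end{equation}

Put $\mu=N^{1/20}$ and $u'=\rho_{1/\mu}*Q_\mu u$. By \eqref{reg}, $\|u-u'\|_{L^{\bar p}L^\infty}\lesssim E^C\mu^{-\beta}$. By \eqref{st2}, $\|d_h\|\la E^{1/2}/N$. So it suffices to prove \eqref{gen} with $u'$ in place of $u$ in the first factor.

The Cauchy--Schwarz and H\"older inequalities and the $L^2$ bound on $u$ give
\[
\|u'\|_{L^\infty_{t,x}}^{\bar p}\lesssim E^C\mu^2,\qquad\int\sup_{t,x_2}|u'|^2\,dx_1\lesssim\mu^3 ,
\]
and the same with $x_1$ and $x_2$ exchanged. Recall the smoothing estimate
\[
\sup_{x_1}\iint|e^{-it\Delta}f|^2\,dx_2\,dt\lesssim M^{-1}\|f\|^2\qquad\text{if }|\zeta_1|\gtrsim M\text{ on }\operatorname{supp}\hat f ,
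\]
which is a consequence of Plancherel's theorem. Take $M=N^{1/2}$, and let $\Pi^\flat,\Pi^\sharp$ split the spectrum of $H$ at $M^2$. Lemma \ref{lem:str}(ii) gives
\[
\iint|u'|^{\bar p}|S(t)\Pi^\sharp\Pi\phi|^2\la E^C\mu^5M^{-1}\|\phi\|^2=E^CN^{-1/4}\|\phi\|^2 .
\]
Since $\|F(u)-F(u(\cdot-h))\|_{L^1L^2}\la E^C/N$, Duhamel's formula and Minkowski's inequality prove \eqref{gen} for $\Pi^\sharp d_h$.

For the other part, $\|H\Pi^\flat u\|\la ME^{1/2}$ by the bound on $\K_N(u)$. Since $H^{\sigma_0}\subset L^{2p+2}$, the forcing term in the equation for $u$ is $O(E^C)$ in $L^\infty L^2$. Hence $\|\Pi^\flat d_h\|\la E^CN^{-3/2}$. Together with $\|u'\|_{L^{\bar p}L^\infty}\lesssim E^C$, this completes the proof of \eqref{gen}.

Let $W=(|u|+|u(\cdot-h')|+|v|)^p$. By \eqref{gen} and Jensen's inequality,
\begin{equation}\label{gen2}
\int_0^{T'}\!\!\int W|d_h|^2\la E^CN^{-2-c_2}.
\end{equation}
If $p<2$, we use here the inequality $x^p\le N^{-c_1p/4}+N^{c_1/2}x^2$ for $x\geq0$.

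Now $\frac d{dt}\|d_h\|^2\lesssim\int W|d_h|^2$ with $h'=h$, up to negligible terms. Also $\|d_h(0)\|\la N^{-s}$ by Lemma \ref{lem:static}. Once $E^C\le N^{c_2/2}$, we conclude that $\|d_h\|\la N^{-s}$ on $[0,T']$. Hence $\|u-v\|\la N^{-s}$ there.

Next, $N^{-2}|\partial_tv|$ is bounded by an average of the functions $|d_h|$, and $|r|$ is bounded by an average of the functions $W|d_h|$ with $h'=h$. So \eqref{gen2} gives
\[
\iint|\partial_tv||r|\la E^CN^{-c_2}.
\]
Moreover $K\iint|v||r|\la E^C/N$. By \eqref{cons}, and by \eqref{st3} at $t=0$, we get $\int e\la K$ on $[0,T']$. Thus Lemma \ref{lem:close} applies.
\end{proof}

\section{Proof of the main result}\label{sec:end}

The local existence and uniqueness statements are contained in Proposition \ref{prop:loc}. Let $s>s_p$, and let $u$ be a solution on $[-2t_0,T']$ with $T'\le T$.

By \eqref{start}, all sufficiently large dyadic numbers are good. Applying Proposition \ref{prop:key} repeatedly, we find that $N_0$, which we may take dyadic, is good. The last two inequalities in \eqref{good} then bound $\Gamma$, and \eqref{gron} bounds $\|u\|_{L^\infty\Sigma^s}$. These bounds depend only on $p$, $s$, $T$ and $\|u_0\|_{\Sigma^s}$. So the solution extends to $[0,T]$. Negative times follow by considering $\bar u(-t)$.

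Now let $u_{0,\eps}\to u_0$ in $\Sigma^s$. The solutions $u_\eps$ and $u$ are uniformly bounded in $L^\infty\Sigma^s\cap L^qC^\beta$, for some $q>\bar p$ and $\beta>0$. Subtract the two equations \eqref{mild}, and use \eqref{lin1} and Gronwall's lemma. This gives
\[
\|u_\eps-u\|_{L^\infty L^2}\lesssim\|u_{0,\eps}-u_0\|+\eps^{c_0}
\]
for some $c_0>0$. By interpolation, $u_\eps\to u$ in $L^qL^\infty$.

For every $f\in\Sigma^s$, $S_\eps(t)f\to S_0(t)f$ in $C([-T,T];\Sigma^s)$. Indeed, this holds by interpolation when $f\in\Sigma^{s'}$ with $s<s'<1$, and such functions are dense. Let $\alpha=\min(p,1)$ and $a(t)=\|u_\eps(t)\|_\infty+\|u(t)\|_\infty$. The characterization of $H^s$ by differences gives
\[
\|F(u_\eps)-F(u)\|_{\Sigma^s}\lesssim a^p\|u_\eps-u\|_{\Sigma^s}+a^{p-\alpha}\|u_\eps-u\|_\infty^\alpha\|u\|_{\Sigma^s}.
\]
The last term tends to $0$ in $L^1([-T,T])$. Dominated convergence in \eqref{mild} and Gronwall's lemma now show that $u_\eps\to u$ in $C([-T,T];\Sigma^s)$.

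The same argument with $\eps$ fixed proves continuous dependence on the datum. For any $s>s_c$, it also proves both statements on the time interval given by Proposition \ref{prop:loc}. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
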